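\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NG}{\mathcal{N}_G}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\corr}{\mathcal{C}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\NS}{\mathrm{NS}}

\begin{document}
\title{Sharp bounds on correlation-assisted sum capacities\\ of multiple access channels from nonlocal games}
\author{Claude}
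\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonlocal game with $d$ question tuples defines a multiple access channel (MAC) that transmits the questions when its inputs win the game and outputs noise otherwise. Seshadri, Leditzky, Siddhu and Smith bounded the correlation-assisted sum rate of this channel in terms of the winning probability $\omega$. Their bound never drops below $\ln(d-1)$, and it covers only schemes that use the correlation once per channel use to choose answers. We address both limitations. In the first part, we prove the bound $\ln(\omega d+e)$ for arbitrary correlations and identify an extremal game for every integer value of $\omega d$. In the second part, we bound the sum capacity under arbitrary entanglement-assisted block codes. For fixed $\omega$ the bound is $\ln(\omega d)+o(1)$, which is optimal. It separates the quantum and no-signalling sum capacities of the CHSH channel, and it implies that the sum capacity of a MAC with entangled senders is uncomputable. In the third part, we show that the same bound is false for no-signalling block codes and find its sharp replacement. For two senders this is $\ln(\omega(2-\omega)d)+o(1)$.
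\end{abstract}

\section{Introduction}
In a multiple access channel (MAC), several senders transmit independent messages to one receiver. The capacity region was determined by Ahlswede and Liao \cite{ahlswede,liao}, and shared randomness between the senders does not enlarge it. Entanglement can. Building on Quek \& Shor \cite{quek}, Leditzky \textit{et al.}\ \cite{leditzky} showed this by associating a MAC $\NG$ with each nonlocal game $G$.

Seshadri \textit{et al.}\ \cite[Thm.~5]{seshadri} made the connection between the game and the channel quantitative. Suppose that $G$ has $d$ question tuples, and that a set of correlations $\corr$ allows it to be won with probability at most $\omega$ on uniform questions. They proved that the $\corr$-assisted achievable sum rate satisfies
\begin{equation}\label{eq:old}
S_\corr(\NG)\le \ln\left(d-1+d^{-(1-\omega)d}\right).
\end{equation}
This inequality has two limitations. It stays above $\ln(d-1)$ however small $\omega$ is. Moreover, $S_\corr$ is a single-letter rate, in which the correlation is used separately in each channel use and may alter only the answers. Whether such schemes exhaust the assisted capacity region was left open in \cite{seshadri}.

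Later work has gone in other directions. Pereg \textit{et al.}\ \cite{pereg} gave inner and outer bounds and a regularized formula for general MACs with entangled senders. Yun \textit{et al.}\ \cite{yun} and Nam \textit{et al.}\ \cite{nam} treated noisier game channels, finding the assisted sum capacity when a perfect strategy exists. Yao \& Jafar \cite{yao} showed that the outer bound of Fawzi \& Ferm\'e \cite{fawzi} is the capacity region when the receiver also shares no-signalling correlations. For the magic square channel, Eq.~\eqref{eq:old} is still the analytical bound quoted in recent work \cite{mizrahi}. We know of no earlier converse for assisted block codes in terms of $\omega$.

We first show that $S_\corr(\NG)\le\ln(\omega d+e)$ for every set of correlations. The constant $e$ cannot be lowered to $2.70$, and for integer $\omega d$ a simple guessing game has the largest possible sum rate.

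We then turn to the sum capacities $C_\Q$ and $C_\NS$, which allow the senders to apply quantum or no-signalling correlations to whole messages. The questions may now be measurement outcomes, so the channel input no longer defines a strategy for the game. We show that both capacities can exceed the corresponding single-letter rates. Nevertheless, for any number of senders and fixed $\omega$, we prove the optimal bound $C_\Q(\NG)\le\ln(\omega d)+o(1)$ as $d\to\infty$. For no-signalling codes this bound fails, and we determine the function that replaces $\omega$.

The quantum converse rests on an entropic inequality for nonlocal games. The idea of extracting a strategy from a state in which each question is nearly unknown to the other players comes from parallel repetition of free entangled games \cite{jpy,cs,cwy}. We obtain the sharp constant by complex interpolation, modelled on the proof of the trace inequalities of Sutter \textit{et al.}\ \cite{sbt}.

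One natural statement remains unproved. We do not know whether $C_\Q(\NG)\le\ln(\omega d+O(1))$ holds uniformly when $\omega$ decays polynomially in $d$. In that range we determine the smallest possible value of $\ln d-C_\Q$ only up to a factor of $2+o(1)$.

\subsection{Organization of the paper}
Sec.~\ref{sec:prelim} fixes the definitions. Sec.~\ref{sec:single} treats the single-letter sum rate, Sec.~\ref{sec:quantum} entanglement-assisted block codes, and Sec.~\ref{sec:ns} no-signalling block codes. Sec.~\ref{sec:conclusion} collects the optimal bounds and lists open questions. The propositions are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
Entropies are in nats unless bits are specified. We write $H$ for Shannon or von Neumann entropy, $h$ for binary entropy, $D$ for relative entropy, and $[k]=\{1,\dots,k\}$. The subscript $-i$ refers to all parties except $i$. Hilbert spaces are finite dimensional, with no bound on the dimension.

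\subsection{Nonlocal games}
A game $G$ for $N\ge2$ players has finite question sets $\XC_i$, finite answer sets $\YC_i$, and a winning set $\WC\subseteq\XC\times\YC$, where $\XC=\prod_i\XC_i$ and $\YC=\prod_i\YC_i$. We put $d=|\XC|$ and assume $d\ge3$. A strategy is a conditional distribution $p(y|x)$. Its \emph{winning vector} has entries $w_x=\sum_{y:(x,y)\in\WC}p(y|x)$, and its winning probability is $\frac1d\sum_xw_x$.

A conditional distribution is \emph{quantum} if it arises from local POVMs on a shared state. As in \cite{seshadri,nam}, it is \emph{no-signalling} if the law of each party's output depends only on that party's input. This is the usual notion for $N=2$; for $N\ge3$ it constrains only single-party marginals. The suprema of the winning probability over classical, quantum and no-signalling strategies are $\omega^\cl(G)$, $\omega^\Q(G)$ and $\omega^\NS(G)$.

\subsection{Multiple access channels}
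In the MAC $\NG$, sender $i$ inputs a pair $A_i=(X_i,Y_i)\in\XC_i\times\YC_i$. The output $Z$ equals $X$ if $A=(X,Y)\in\WC$, and is uniform on $\XC$ otherwise. If $\ell=\Pr[A\notin\WC]$, then
\begin{equation}\label{eq:MI}
I(A;Z)=H(Z)-\ell\ln d\le(1-\ell)\ln d.
\end{equation}
The unassisted sum capacity $S(\NG)$ is the maximum of $I(A;Z)$ over independent inputs.

\subsection{Correlation assistance}
In the model of \cite{seshadri}, the senders pass their inputs through a correlation from $\corr$ and a local post-processing. This replaces the answers and leaves the questions unchanged. The rate $S_\corr(\NG)$ is the supremum of the sum capacities of the resulting MACs, and $S(\NG)\le S_\corr(\NG)$. Let $\omega^\corr(G)$ be the supremum of the winning probabilities of the strategies induced in this way. By data processing,
\begin{equation}\label{eq:relax}
S_\corr(\NG)\le\sup I(A;Z),\qquad A\sim\pi(x)p(y|x),
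\end{equation}
where $\pi$ ranges over distributions on $\XC$ and $p$ over induced strategies.

A \emph{block code} \cite{pereg,yun} has independent uniform messages $M_1,\dots,M_N$, an encoder $p(a_1^n,\dots,a_N^n|m_1,\dots,m_N)$, and a decoder acting on $Z^n$. We write $C_\Q$ and $C_\NS$ for the supremum of sum rates achievable with vanishing average error when the encoder is quantum or no-signalling, respectively. The receiver shares no correlations. Thus $S\le S_\Q\le C_\Q\le C_\NS$.

\section{Single-letter sum rate with arbitrary correlations}\label{sec:single}
\subsection{Bounding the correlation-assisted sum rate}
We compare the channel output with a reference distribution built from the winning vector.

\begin{theorem}\label{thm:single}
Let $G$ be an $N$-player game with $d$ question tuples, and let $\corr$ be any set of correlations with $\omega^\corr(G)\le\omega<1$. Then
\begin{equation}\label{eq:single}
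S_\corr(\NG)\le\ln\left(\omega d+(1-\omega)d\,(e/d)^{1/(1-\omega)}\right)\le\ln(\omega d+e).
\end{equation}
\end{theorem}
\begin{proof}
Fix $\pi$ and $p$ in Eq.~\eqref{eq:relax}, and let $w$ be the winning vector of $p$. Choose $v\in[0,1]^\XC$ with $v\ge w$ and $\sum_xv_x=\omega d$. Put
\[
\gamma=(e/d)^{1/(1-\omega)},\qquad g_x=v_x+(1-v_x)\gamma,\qquad T=\sum_xg_x=\omega d+(1-\omega)d\gamma,
\]
and let $q=g/T$. We use $I(A;Z)\le\E\,D(\NG(\cdot|A)\|q)$.

A winning input with question $x$ has divergence $\ln(T/g_x)\le\ln T+\ln(1/w_x)$. Concavity of the logarithm gives $\ln g_x\ge(1-v_x)\ln\gamma$. Hence a losing input has divergence
\[
\ln T-\ln d-\frac1d\sum_x\ln g_x\le\ln T-\ln d-(1-\omega)\ln\gamma=\ln T-1.
\]
Since $u\ln(1/u)\le1-u$ on $[0,1]$, we obtain
\[
I(A;Z)\le\ln T+\sum_x\pi(x)\bigl(w_x\ln(1/w_x)-(1-w_x)\bigr)\le\ln T.
\]
The second inequality in Eq.~\eqref{eq:single} follows from $\gamma\le e/d$.
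\end{proof}

This improves on Eq.~\eqref{eq:old} whenever $(1-\omega)d\ge e+1$, and by an unbounded amount as $\omega\to0$ and $d\to\infty$. Outside that range either closed form may be the smaller one.

\subsection{An extremal game}
For integers $1\le K<d$, define the \emph{list game} $L_{d,K}$. Player 1 receives $x\in[d]$. Player 2 has a single possible question and answers with a subset of $[d]$ of size at most $K$. They win if the subset contains $x$. All other question and answer sets are singletons. Under no-signalling the subset is independent of $x$, so $\omega^\cl=\omega^\Q=\omega^\NS=K/d$.

\begin{proposition}\label{prop:list}
The following statements hold.
\begin{enumerate}
\item If $G$ has $d$ question tuples and $\omega^\corr(G)\le K/d$, then $S_\corr(\NG)\le S(\mathcal N_{L_{d,K}})$.
\item We have
\[
K+(d-K)(1/d)^{d/(d-K)}\le\exp S(\mathcal N_{L_{d,K}})\le K+(d-K)(e/d)^{d/(d-K)}.
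\]
\item The constant $e$ in the bound $\ln(\omega d+e)$ cannot be replaced by any number smaller than $6-3\ln3=2.704\ldots$
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:single}.
\end{proof}

For integer $\omega d$, which includes every classical value, $S(\mathcal N_{L_{d,\omega d}})$ is therefore the best possible bound in terms of $d$ and $\omega$.

\subsection{Separation between sum rates}
For the magic square game, $d=9$ and $\omega^\cl=8/9$. Thm.~\ref{thm:single} gives $S\le3.00001$ bits, compared with $3.02$ bits in \cite{seshadri}. For the three-player parity game considered there, $d=8$ and $\omega^\cl=7/8$, and the bound drops from $2.84$ to $2.808$ bits.

In the signalling game of \cite{seshadri}, each of two players must guess the other's question from $[k]$. Here $d=k^2$ and $\omega^\NS\le1/k$, so $S_\NS\le\ln(k+e)$. Dropping the independence of the inputs gives the value $2\ln k$. The convex relaxation is thus arbitrarily loose even for $S_\NS$, a conclusion that Eq.~\eqref{eq:old} cannot yield.

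\section{Sum capacity with entangled senders}\label{sec:quantum}
\subsection{Bounding the sum capacity}
In a block code, the distribution of a single channel input says little about $\omega^\Q$. Even with shared randomness, the senders could agree on a uniformly random winning tuple. Such questions carry no message, because each sender's question is already known to the others. The following quantity measures how much of each question is unknown to the other senders.

\begin{definition}[Measurement setup]
A \emph{setup} consists of a pure state $\psi$ on $E_1\otimes\dots\otimes E_N$ and, for each $i$, one POVM on $E_i$ with outcome $A_i=(X_i,Y_i)$. Its \emph{losing probability} is $\ell=\Pr[A\notin\WC]$. Its \emph{private entropy} is
\[
\Gamma=\sum_{i=1}^NH(X_i|E_{-i}),
\]
where the $i$th term is evaluated after party $i$ alone has measured.
\end{definition}

We bound the rate of a code by $\Gamma$ and $\ell$ in Step 1, and bound $\Gamma$ by the value of the game in Step 2.

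\subsubsection*{Step 1: From block codes to setups}
\begin{proposition}\label{prop:code}
For every entanglement-assisted code of length $n$ for $\NG$, there are setups with parameters $(\Gamma_t,\ell_t)$, $t\in[n]$, such that
\[
I(M;Z^n)\le\sum_t(1-\ell_t)\ln d\qquad\text{and}\qquad I(M;Z^n)\le\sum_t\bigl(\Gamma_t+h(\ell_t)\bigr).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:quantum}.
\end{proof}

\subsubsection*{Step 2: From setups to strategies}
\begin{proposition}\label{prop:game}
If $\omega^\Q(G)\le\omega\le1$, then every setup satisfies
\begin{equation}\label{eq:game}
\Gamma\le\ln d+\ln\bigl(\omega+c(1-\omega)\bigr)-\ell\ln c\qquad\text{for all }0<c\le1.
\end{equation}
In particular, $\Gamma\le\ln(\omega d)$ if $\ell=0$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:quantum}.
\end{proof}

\subsubsection*{Bound on the entanglement-assisted sum capacity}
\begin{theorem}\label{thm:quantum}
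Let $G$ be an $N$-player game with $d$ question tuples and $\omega^\Q(G)\le\omega$, where $0<\omega<1$. For every $s\ge0$,
\begin{equation}\label{eq:quantum}
C_\Q(\NG)\le\ln d+\frac{2\ln d}{\ln d+s}\,\ln\left(\sqrt\omega+e^{-s/2}\sqrt{1-\omega}\right).
\end{equation}
In particular, with $\Lambda=\ln(1/\omega)$,
\begin{equation}\label{eq:deficit}
\ln d-C_\Q(\NG)\ge\frac{\Lambda\ln d-2}{\ln d+\Lambda+2\ln\ln d}.
\end{equation}
\end{theorem}
\begin{proof}
Put $\beta=\sqrt\omega+e^{-s/2}\sqrt{1-\omega}$ and $c=e^{-s/2}\sqrt{\omega/(1-\omega)}$. If $c>1$, then $\beta>1/\sqrt\omega>1$ and Eq.~\eqref{eq:quantum} is trivial. So assume $c\le1$.

Given a code, let $\delta=\ln d-I(M;Z^n)/n$, and let $\ell$ be the average of the $\ell_t$. Props.~\ref{prop:code} and~\ref{prop:game} and concavity of $h$ give
\[
\delta\ge\ell\ln d,\qquad\delta\ge-\ln\bigl(\omega+c(1-\omega)\bigr)+\ell\ln c-h(\ell).
\]
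Add $s/\ln d$ times the first inequality to the second. Using $h(\ell)-u\ell\le\ln(1+e^{-u})$ with $u=s+\ln c$, we find
\[
\Bigl(1+\frac s{\ln d}\Bigr)\delta\ge-\ln\Bigl[\bigl(\omega+c(1-\omega)\bigr)\bigl(1+e^{-s}/c\bigr)\Bigr]=-2\ln\beta.
\]
Fano's inequality now gives Eq.~\eqref{eq:quantum}. For Eq.~\eqref{eq:deficit}, take $s=\Lambda+2\ln\ln d$. Then $\beta\le\sqrt\omega\,(1+1/\ln d)$, so $-2\ln\beta\ge\Lambda-2/\ln d$.
\end{proof}

Eq.~\eqref{eq:deficit} implies
\[
C_\Q(\NG)\le\ln(\omega d)+\frac{\Lambda^2+2\Lambda\ln\ln d+2}{\ln d}.
\]
The last term vanishes as $d\to\infty$ whenever $\Lambda=o(\sqrt{\ln d})$, and in particular for fixed $\omega$. The list game has $C_\Q\ge\ln K$, so the leading term is optimal. Neither the number of players nor the sizes of the answer sets enter the bound.

\subsection{Separation from no-signalling assistance and uncomputability}
\begin{corollary}\label{cor:perfect}
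We have $C_\Q(\NG)=\ln d$ if and only if $\omega^\Q(G)=1$. For the CHSH game, $C_\Q\le1.968$ bits, whereas $C_\NS=2$ bits.
\end{corollary}
\begin{proof}
If $\omega^\Q(G)<1$, take $s$ large in Eq.~\eqref{eq:quantum}. Conversely, applying a strategy with losing probability $\ell$ to uniform questions achieves the sum rate $I(X;Z)\ge(1-\ell)\ln d-h(\ell)$, by Fano's inequality. For CHSH, use $d=4$, $\omega^\Q=\cos^2(\pi/8)$ and $s=6.5$. The Popescu--Rohrlich box wins with certainty and so achieves $2$ bits.
\end{proof}

The separation for CHSH in \cite{seshadri} concerns single-letter rates; here it holds for the capacities. Similarly, the undecidability result of \cite{leditzky} concerns exact attainment of the maximal rate with finite-dimensional entanglement, and that of Mestel \cite{mestel} concerns a different, adversarial channel model. Thm.~\ref{thm:quantum} rules out even approximating the capacity of a MAC.

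\begin{corollary}
No algorithm, given a two-sender MAC with rational transition probabilities, computes its sum capacity with entangled senders to additive error $1$.
\end{corollary}
\begin{proof}
By $\mathrm{MIP}^*=\mathrm{RE}$ \cite{mip}, one can compute from any Turing machine a two-player game with a question distribution $\mu$ whose quantum value is $1$ if the machine halts and at most $1/2$ otherwise. Obtain $G$ by declaring all questions outside the support of $\mu$ to be won.

If the machine halts, then $\omega^\Q(G)=1$ and $C_\Q(\NG)=\ln d$. Otherwise every quantum strategy satisfies $\sum_x(1-w_x)\ge\sum_x\mu(x)(1-w_x)\ge1/2$, so $\omega^\Q(G)\le1-1/(2d)$. Thm.~\ref{thm:quantum} then gives $C_\Q(\NG)\le\ln d-\eta$ for a rational $\eta>0$ computable from $d$. Regrouping channel uses shows that $C_\Q(\NG^{\otimes k})=kC_\Q(\NG)$. Running the supposed algorithm on $\NG^{\otimes k}$ with $k>2/\eta$ would therefore decide halting.
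\end{proof}

\subsection{Block codes outperform single-letter schemes}
For setups that never lose, the private entropy is also an achievable rate.

\begin{proposition}\label{prop:achieve}
Every setup with $\ell=0$ satisfies $C_\Q(\NG)\ge\Gamma$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:quantum}.
\end{proof}

\begin{corollary}
There is a two-player game with $S_\Q(\NG)<C_\Q(\NG)$.
\end{corollary}
\begin{proof}
Let the questions be $X_i=(U_i,V_i)\in[8]\times[k]$, let the answer sets be singletons, and let the players win when $U_1\ne U_2$. There are no answers to modify, so $S_\Q=S$.

Fixing $U_1\neq U_2$ shows $S\ge2\ln k$. By Eq.~\eqref{eq:MI}, optimal independent inputs therefore have $\Pr[U_1=U_2]\to0$ as $k\to\infty$. Any limit point of the laws of $U_1$ and $U_2$ has disjoint supports, so $H(U_1)+H(U_2)\le\ln16+o(1)$. Hence $S\le\ln d-\ln4+o(1)$.

Now let $\psi$ be the uniform superposition of all winning question pairs, measured in the computational basis. Each reduced state has nonzero eigenvalues $7/8$ and $1/56$, the latter with multiplicity seven. Its entropy is below $0.621$. Given $X_i$, the other party's state is pure, so $H(X_i|E_{-i})\ge\ln(8k)-0.621$. Prop.~\ref{prop:achieve} gives $C_\Q\ge\ln d-1.242$. Since $\ln4>1.38$, the claim follows for large $k$.
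\end{proof}

This answers the question from \cite{seshadri} in the negative. It also shows that Thm.~\ref{thm:quantum} does not follow from a bound on $S_\Q$ for the same game.

\section{Sum capacity with no-signalling senders}\label{sec:ns}
For no-signalling codes, the role of $\omega$ is taken by
\[
\phi_N(\omega)=\omega^{1/(N-1)}\,\frac{N-\omega}{N-1}.
\]
This function is increasing on $[0,1]$ and exceeds $\omega$ on $(0,1)$. For two senders, $\phi_2(\omega)=\omega(2-\omega)$.

\subsection{Bounding the sum capacity}
\begin{proposition}\label{prop:nsgame}
If $\omega^\NS(G)\le\omega\le1$, then every random variable $A$ supported on $\WC$ satisfies
\[
\frac1{N-1}\sum_{i=1}^NH(X_{-i}|A_i)\le\ln\bigl(\phi_N(\omega)d\bigr).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:ns}.
\end{proof}

\begin{theorem}\label{thm:ns}
Let $G$ be an $N$-player game with $d$ question tuples and $\omega^\NS(G)\le\omega$, where $0<\omega\le1$. Then
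\[
C_\NS(\NG)\le\frac N{N-1}\ln\left(1+\bigl(\phi_N(\omega)d\bigr)^{(N-1)/N}\right).
\]
\end{theorem}
\begin{proof}
The first step is the cut-set argument behind the outer bound of \cite{fawzi}. Let $\tilde Z_t=X_t$ if round $t$ is won and $\tilde Z_t=\perp$ otherwise, and let $\ell_t=\Pr[\tilde Z_t=\perp]$. The output $Z^n$ is obtained from $\tilde Z^n$ using independent noise. By no-signalling, $M_{-i}$ is independent of $(M_i,A_i^n)$. For codes with vanishing error, Fano's inequality gives
\begin{align*}
H(M_{-i})&\le I(M_{-i};\tilde Z^n|M_i,A_i^n)+o(n)\le\sum_tH(\tilde Z_t|A_{i,t})+o(n)\\
&\le\sum_t\bigl[h(\ell_t)+(1-\ell_t)H(X_{-i,t}|A_{i,t},\,A_t\in\WC)\bigr]+o(n).
\end{align*}
Sum over $i$, divide by $N-1$, and apply Prop.~\ref{prop:nsgame} to $A_t$ conditioned on winning. With $\alpha=N/(N-1)$ and $V=\phi_N(\omega)d$, the sum rate is at most
\[
\max_{0\le\ell\le1}\bigl[\alpha h(\ell)+(1-\ell)\ln V\bigr]=\alpha\ln(1+V^{1/\alpha}).\qedhere
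\]
\end{proof}

\subsection{A game that attains the bound asymptotically}
Consider the following list version of Feige's guessing game \cite{feige}. Each player receives a question in $[k]$, so $d=k^N$. Player $i$ answers with a $j$-element subset $y_i\subseteq[k]^{N-1}$. The players win if $x_{-i}\in y_i$ for at least one $i$. Call this game $F_{k,j}$.

\begin{proposition}\label{prop:nsachieve}
Let $j\geq1$ and $\omega=Nj/k^{N-1}<1$. Then $\omega^\NS(F_{k,j})\le\omega$ and $C_\NS(\mathcal N_{F_{k,j}})\ge\ln(\phi_N(\omega)d)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:ns}.
\end{proof}

Since $\phi_N(\omega)>\omega$, the bound $\ln(\omega d)+o(1)$ is false for $C_\NS$. Comparison with Thm.~\ref{thm:single} also shows that $S_\NS<C_\NS$ for these games when $k$ is large and $\omega$ stays away from $0$ and $1$.

\section{Conclusion and future directions of research}\label{sec:conclusion}
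Our bounds determine the least capacity that must be lost in a large game with a given winning probability.

\begin{corollary}
Fix $N\ge2$ and $0<\omega<1$, and write $C_\cl=S$. For $r\in\{\cl,\Q,\NS\}$, let
\[
\Delta_r(\omega)=\liminf_{d\to\infty}\,\inf_G\,\bigl(\ln d-C_r(\NG)\bigr),
\]
where $G$ ranges over $N$-player games with $d$ question tuples and $\omega^r(G)\le\omega$. Then
\[
\Delta_\cl(\omega)=\Delta_\Q(\omega)=\ln\frac1\omega,\qquad\Delta_\NS(\omega)=\ln\frac1{\phi_N(\omega)}.
\]
\end{corollary}
\begin{proof}
The lower bounds are Thms.~\ref{thm:single}, \ref{thm:quantum} and~\ref{thm:ns}. For the upper bounds, use $L_{d,K}$ with $K=\lfloor\omega d\rfloor$ and $F_{k,j}$ with $j=\lfloor\omega k^{N-1}/N\rfloor$.
\end{proof}

Two questions remain. The first is whether $C_\Q(\NG)\le\ln(\omega d+O(1))$ holds for all $d$ and $\omega$. For $\omega=d^{-a}$ with $0<a<1$, the smallest possible value of $\ln d-C_\Q$ lies between $(\frac a{1+a}-o(1))\ln d$ and $(a+o(1))\ln d$. The loss arises in Prop.~\ref{prop:code}, which counts private entropy even in rounds that are lost. The second is to find $\Delta_\NS$ for $N\ge3$ when no-signalling is imposed on every subset of the parties.

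\appendix
\section{Extremality of the list game}\label{app:single}
\begin{proof}[\textbf{Proof of Proposition \ref{prop:list}}]
1. For $A\sim\pi(x)p(y|x)$, we have $\ell=1-\sum_x\pi(x)w_x$ and $\Pr[Z=z]=\pi(z)w_z+\ell/d$. By Eq.~\eqref{eq:MI}, $I(A;Z)$ depends only on $(\pi,w)$. Identify $\XC$ with $[d]$. The vector $w$ lies in the polytope $\{w\in[0,1]^d:\sum_xw_x\le K\}$, whose vertices are the indicator vectors of sets of size at most $K$. Hence there is a random such set that contains each $x$ with probability $w_x$. In the list game, let sender 2 input this set, and let sender 1 independently input $x\sim\pi$. These inputs give the same pair $(\pi,w)$. The claim follows from Eq.~\eqref{eq:relax}.

2. The upper bound is Thm.~\ref{thm:single}. For the lower bound, let $w$ be the indicator vector of a $K$-element set. By \cite[Prop.~2]{seshadri}, the maximum of $I(A;Z)$ over $\pi$ is then $\ln(K+(d-K)d^{-d/(d-K)})$.

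3. Put $m=K+3$. Let $\pi$ be uniform on $[m]$, and let the list be a uniform $K$-element subset of $[m]$, so that $\ell=3/m$. As $d\to\infty$, Eq.~\eqref{eq:MI} gives
\[
I(A;Z)\to h(\ell)+(1-\ell)\ln m=\ln m+\frac{3-3\ln3}m+O(m^{-2}).
\]
The exponential of this limit is $K+6-3\ln3+O(1/K)$. Now let $K\to\infty$.
\end{proof}

\section{Entanglement-assisted codes}\label{app:quantum}
\begin{proof}[\textbf{Proof of Proposition \ref{prop:code}}]
We may assume that the shared state is pure, by giving a purification to sender 1. In the $t$th setup, each party draws a uniform message, performs its encoding measurement, and keeps only the $t$th symbol. The joint outcome has the law of the channel input $A_t$.

Data processing, memorylessness and Eq.~\eqref{eq:MI} give $I(M;Z^n)\le\sum_tI(A_t;Z_t)\le\sum_t(1-\ell_t)\ln d$.

For the second bound, let $B_t$ indicate a loss in round $t$. Since $M\to(X^n,B^n)\to Z^n$ is a Markov chain,
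\[
I(M;Z^n)\le I(M;X^n)+\sum_th(\ell_t).
\]
The messages are independent, so $I(M;X^n)\le\sum_iI(M_i;X^n,M_{-i})$. The variables $(X_{-i}^n,M_{-i})$ are obtained by measuring $E_{-i}$, and $I(M_i;E_{-i})=0$. Consequently,
\[
I(M_i;X^n,M_{-i})\le I(M_i;X_i^nE_{-i})=I(M_i;X_i^n|E_{-i})\le H(X_i^n|E_{-i})\le\sum_tH(X_{i,t}|E_{-i}).
\]
Here we used nonnegativity of the conditional entropy of a classical variable, and then strong subadditivity. Summing over $i$ gives $I(M;X^n)\le\sum_t\Gamma_t$.
\end{proof}

For the next two proofs we dilate a setup with POVMs $\{F^i_{xy}\}$. Define
\[
\mathcal H_i=\mathbb C^{\XC_i}\otimes\mathbb C^{\YC_i}\otimes E_i,\qquad V_i=\sum_{x,y}|x\rangle|y\rangle\otimes\sqrt{F^i_{xy}},\qquad\Psi=\Bigl(\bigotimes_iV_i\Bigr)\psi.
\]
Each $V_i$ is an isometry. Let $P^i_{xy}$ be the projector on $\mathcal H_i$ onto the outcome $(x,y)$, and put $P^i_x=\sum_yP^i_{xy}$.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:game}}]
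Let $\rho_i$ be the reduced state of $\Psi$ on $\mathcal H_i$, and let $\bar\rho_i=\sum_xP^i_x\rho_iP^i_x$. The Schmidt decompositions of $\Psi$ and of the vectors $P^i_x\Psi$ give $H(E_{-i})=H(\rho_i)$ and $H(X_iE_{-i})=H(\bar\rho_i)$. For $\epsilon>0$, set $\tau_i=\rho_i+\epsilon\id$ and $\sigma_i=\bar\rho_i+\epsilon\id$. Since $\sigma_i$ commutes with every $P^i_x$, we have $\tr\rho_i\ln\sigma_i=\tr\bar\rho_i\ln\sigma_i$. Therefore
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0}\sum_i\tr\rho_i(\ln\tau_i-\ln\sigma_i)=\sum_i\bigl(H(\bar\rho_i)-H(\rho_i)\bigr)=\Gamma.
\end{equation}

Let $r(x,y)=1$ on $\WC$ and $r(x,y)=c$ elsewhere. Define
\[
\Omega=\sum_{x,y}r(x,y)\bigotimes_iP^i_{x_iy_i},\qquad T_i(\zeta)=\sigma_i^{-\zeta}\tau_i^{\zeta},\qquad f(\zeta)=\Bigl\langle\Psi\Bigm|\Omega^\zeta\bigotimes_iT_i(\zeta)\Bigm|\Psi\Bigr\rangle.
\]
The function $f$ is entire and bounded on the strip $0\le\operatorname{Re}\zeta\le1/2$, and $f(0)=1$. On the line $\operatorname{Re}\zeta=0$ all the factors are unitary, so $|f|\le1$.

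Now fix $\zeta$ with $\operatorname{Re}\zeta=1/2$, and write $T_i=T_i(\zeta)$. Since $P^i_x\tau_iP^i_x=\sigma_iP^i_x$,
\[
P^i_xT_iT_i^\dagger P^i_x=\sigma_i^{-\zeta}\,P^i_x\tau_iP^i_x\,\sigma_i^{-\bar\zeta}=P^i_x.
\]
Thus $\|P^i_xT_i\|\le1$. For each question $x$, the positive operators $T_i^\dagger P^i_{xy}T_i$, $y\in\YC_i$, therefore sum to at most $\id$. Enlarge them to a POVM $\{Q^i_{y|x}\}_y$. These POVMs and the state $\Psi$ form a quantum strategy for $G$, which wins with probability at most $\omega$. As $0<c\le1$, Cauchy--Schwarz gives
\begin{align*}
|f(\zeta)|^2&\le\sum_{x,y}r(x,y)\Bigl\langle\Psi\Bigm|\bigotimes_iT_i^\dagger P^i_{x_iy_i}T_i\Bigm|\Psi\Bigr\rangle\\
&\le\sum_{x,y}r(x,y)\Bigl\langle\Psi\Bigm|\bigotimes_iQ^i_{y_i|x_i}\Bigm|\Psi\Bigr\rangle\le d\bigl(\omega+c(1-\omega)\bigr)=:B.
\end{align*}

Hadamard's three-lines theorem now yields $|f(\theta)|\le B^\theta$ for $0\le\theta\le1/2$. Both sides equal $1$ at $\theta=0$, so $\operatorname{Re}f'(0)\le\ln B$. On the other hand,
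\[
f'(0)=\ell\ln c+\sum_i\tr\rho_i(\ln\tau_i-\ln\sigma_i).
\]
Eq.~\eqref{eq:limit} completes the proof of Eq.~\eqref{eq:game}. If $\ell=0$, let $c\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:achieve}}]
We use privacy amplification \cite{dw,renner}: for a classical--quantum state $\rho_{XE}$ and $0\le R<H(X|E)$, there are maps $g$ from $n$-tuples to $[\lceil e^{nR}\rceil]$ such that the trace distance between the state of $(g(X^n),E^n)$ and the product of the uniform distribution with $\rho_E^{\otimes n}$ tends to zero.

Choose $R_i<H(X_i|E_{-i})$, or $R_i=0$ if this entropy vanishes. Take such maps $g_i$, with ranges of size $k_i$ and trace-norm error at most $\epsilon$. Let $\Phi=\Psi^{\otimes n}$, and let $K^i_m$ be $\sqrt{k_i}$ times the projector onto the event $g_i(X_i^n)=m$. For uniform $m$, we have $\E\,(K^i_m)^\dagger K^i_m=\id$.

Let $\xi$ and $\xi_m$ be the reduced operators of $\Phi$ and $K^i_m\Phi$ on the parties other than $i$. By the choice of $g_i$, $\E\|\xi-\xi_m\|_1\le\epsilon$. Uhlmann's theorem and the Powers--St\o rmer inequality provide a unitary $U^i_m$ on $\mathcal H_i^{\otimes n}$ with
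\[
\|(U^i_m-K^i_m)\Phi\|^2=\tr\xi+\tr\xi_m-2\bigl\|\sqrt\xi\sqrt{\xi_m}\bigr\|_1\le\|\xi-\xi_m\|_1.
\]
Sender $i$ applies $U^i_{m_i}$ and measures $A_i^n$. The receiver applies $g_i$ to the $i$th component of $Z^n$.

Replace the $U$'s by $K$'s one party at a time. Each replacement contributes mean squared norm at most $\epsilon$, because the messages are independent and $\E\,K^\dagger K=\id$. Hence
\[
\E\,\Bigl\|\Bigl(\bigotimes_iU^i_{M_i}-\bigotimes_iK^i_{M_i}\Bigr)\Phi\Bigr\|^2\le N^2\epsilon.
\]
The vector $\bigotimes_iK^i_{m_i}\Phi$ is supported on outcomes that win every round and decode to $m$. The error probability is therefore at most $N^2\epsilon$, which tends to zero.
\end{proof}

\section{No-signalling codes}\label{app:ns}
Both proofs use the following completion argument, which is standard for two parties \cite{ito}.

\begin{lemma}\label{lem:complete}
Let $q(b|u)\ge0$, where $b$ and $u$ are $N$-tuples. Suppose that there are conditional distributions $\mu_i$ with $\sum_{b_{-i}}q(b|u)\le\mu_i(b_i|u_i)$ for all $i$, $u$ and $b_i$. Then there is a no-signalling distribution $p\ge q$.
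\end{lemma}
\begin{proof}
For fixed $u$, the nonnegative functions $\nu_i(b_i)=\mu_i(b_i|u_i)-\sum_{b_{-i}}q(b|u)$ all have mass $\theta=1-\sum_bq(b|u)$. Put $p=q+\theta^{1-N}\prod_i\nu_i$, or $p=q$ if $\theta=0$. The marginals of $p$ are the $\mu_i$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:nsgame}}]
Let $P$ denote the law of $A$ and its marginals. On the support of $P$, define
\[
r_i=\frac{\prod_{l\ne i}P(x_l)}{P(x_{-i}|x_i,y_i)},\qquad r=\min_ir_i,\qquad q(y|x)=\frac{P(x,y)\,r}{\prod_lP(x_l)},
\]
and put $q=0$ elsewhere. Note that $\E\,r_i\le1$. Since $r\le r_i$ and $r_i$ does not depend on $y_{-i}$, we have $\sum_{y_{-i}}q(y|x)\le P(y_i|x_i)$, where the right-hand side is an arbitrary distribution if $P(x_i)=0$.

By Lemma~\ref{lem:complete}, some no-signalling strategy dominates $q$. As $q$ is supported on $\WC$, Jensen's inequality gives
\[
\omega d\ge\sum_{x,y}q(y|x)=\E\,\frac r{\prod_lP(X_l)}\ge d\kappa\lambda,
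\qquad\text{where}\quad\kappa=\frac1d\,e^{\sum_lH(X_l)},\quad\lambda=e^{\E\ln r}.
\]
Here $\kappa\le1$ and $\lambda\le\E\,r\le1$.

The AM--GM inequality gives $\prod_ir_i\le r\bigl((\sum_ir_i-r)/(N-1)\bigr)^{N-1}$. Another application of Jensen's inequality then yields
\[
\frac1{N-1}\,\E\ln\prod_ir_i\le\frac{\ln\lambda}{N-1}+\ln\frac{N-\E\,r}{N-1}\le\ln\phi_N(\lambda).
\]
Since $\E\ln r_i=H(X_{-i}|A_i)-\sum_{l\ne i}H(X_l)$, it follows that
\[
\frac1{N-1}\sum_iH(X_{-i}|A_i)\le\ln\bigl(d\kappa\,\phi_N(\lambda)\bigr).
\]
Finally, $\kappa\phi_N(\lambda)\le\phi_N(\kappa\lambda)\le\phi_N(\omega)$. The first inequality uses $\kappa\le\kappa^{1/(N-1)}$ and $N-\lambda\le N-\kappa\lambda$, and the second uses monotonicity.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:nsachieve}}]
Under a no-signalling strategy with uniform questions, $Y_i$ is independent of $X_{-i}$. Thus $\Pr[X_{-i}\in Y_i]=\omega/N$, and the union bound gives $\omega^\NS\le\omega$.

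For the code, draw $X$ uniformly and, independently, $J$ uniformly from $[N]$. Given $(X,J)$, draw the $Y_i$ independently. If $i=J$, let $Y_i$ be uniform among the $j$-element sets containing $X_{-i}$. Otherwise let it be uniform among those not containing $X_{-i}$. Then $A\in\WC$ always, and $X_i$ is independent of $(X_{-i},Y_i)$. Given $Y_i$, the variable $X_{-i}$ is uniform on $Y_i$ with probability $1/N$ and uniform on its complement otherwise. Hence
\[
H(X_{-i}|Y_i)=\frac1N\ln(Nj)+\frac{N-1}N\ln\frac{N(k^{N-1}-j)}{N-1}=\frac{N-1}N\ln\bigl(\phi_N(\omega)d\bigr).
\]
Fix $0\le R<\frac1N\ln(\phi_N(\omega)d)$. By symmetry and Han's inequality, every nonempty $I\subseteq[N]\setminus\{i\}$ satisfies
\begin{equation}\label{eq:han}
H(X_I|Y_i)\ge\frac{|I|}{N-1}H(X_{-i}|Y_i)>|I|R.
\end{equation}

Take $n$ independent copies of $A$ and independent uniformly random maps $g_l:[k]^n\to[\lceil e^{nR}\rceil]$. Let $P$ be the joint law of $A^n$ and the indices $m_l=g_l(X_l^n)$, and let $U$ denote uniform distributions on indices. The random binning theorem \cite[Thm.~1]{osrb} states that the conditions \eqref{eq:han} imply that the expected $\ell_1$-distance between $P(m_{-i},y_i^n)$ and $U(m_{-i})P(y_i^n)$ tends to zero. Fix maps for which all $N$ of these distances are at most $\epsilon$, where $\epsilon\to0$ with $n$. Each $P(m_i)$ is then also within $\epsilon$ of uniform.

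Put $\mu_i(a_i^n|m_i)=P(x_i^n|m_i)P(y_i^n)$, choosing the first factor arbitrarily for an empty bin. Since $P(m,a_i^n)=P(m_i,x_i^n)P(m_{-i},y_i^n)$, this law is within $2\epsilon$ of $U(m)\mu_i(a_i^n|m_i)$. On the support of $P$, define
\[
q(a^n|m)=\frac{P(m,a^n)}{U(m)}\,\min\left\{1,\ \min_i\frac{U(m)\mu_i(a_i^n|m_i)}{P(m,a_i^n)}\right\},
\]
and put $q=0$ elsewhere. The $i$th marginal of $q$ is at most $\mu_i$. Moreover,
\[
\sum_{m,a^n}U(m)q(a^n|m)\ge1-\sum_i\sum_{m,a_i^n}\bigl(P(m,a_i^n)-U(m)\mu_i(a_i^n|m_i)\bigr)_+\ge1-2N\epsilon.
\]
Lemma~\ref{lem:complete} provides a no-signalling encoder $p\ge q$. On the support of $q$, every round is won and $g_l(x_l^n)=m_l$ for all $l$. A receiver who applies the maps $g_l$ to the components of $Z^n$ therefore errs with probability at most $2N\epsilon$. Thus the sum rate $NR$ is achievable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ahlswede} R. Ahlswede. Multi-way communication channels. \emph{Proc. 2nd Int. Symp. Information Theory}, 1971.
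\bibitem{liao} H. Liao. \emph{Multiple access channels}. PhD thesis, University of Hawaii, 1972.
\bibitem{quek} Y. Quek and P. W. Shor. Quantum and superquantum enhancements to two-sender, two-receiver channels. \emph{Phys. Rev. A} 95, 052329 (2017).
\bibitem{leditzky} F. Leditzky, M. A. Alhejji, J. Levin, and G. Smith. Playing games with multiple access channels. \emph{Nat. Commun.} 11, 1497 (2020).
\bibitem{seshadri} A. Seshadri, F. Leditzky, V. Siddhu, and G. Smith. On the separation of correlation-assisted sum capacities of multiple access channels. arXiv:2205.13538.
\bibitem{pereg} U. Pereg, C. Deppe, and H. Boche. The multiple-access channel with entangled transmitters. arXiv:2303.10456.
\bibitem{yun} J. Yun, S.-H. Nam, H.-Y. Park, A. Rai, S.-H. Lee, and J. Bae. Nonlocal and quantum advantages in network coding for multiple access channels. arXiv:2304.10792.
\bibitem{nam} S.-H. Nam, H.-Y. Park, J. Yun, A. Rai, S.-H. Lee, and J. Bae. Enhancing sum capacity via quantum and no-signaling cooperation between transmitters. arXiv:2509.08219.
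\bibitem{yao} Y. Yao and S. A. Jafar. The capacity region of the multiple access channel with non-signaling assistance. arXiv:2608.13860.
\bibitem{fawzi} O. Fawzi and P. Ferm\'e. Multiple-access channel coding with non-signaling correlations. \emph{IEEE Trans. Inf. Theory} 70 (2024).
\bibitem{mizrahi} E. Mizrahi and U. Pereg. Can quantum entanglement increase the capacity of a classical relay channel? arXiv:2610.25334.
\bibitem{jpy} R. Jain, A. Pereszl\'enyi, and P. Yao. A parallel repetition theorem for entangled two-player one-round games under product distributions. arXiv:1311.6309.
\bibitem{cs} A. Chailloux and G. Scarpa. Parallel repetition of free entangled games: simplification and improvements. arXiv:1410.4397.
\bibitem{cwy} K.-M. Chung, X. Wu, and H. Yuen. Parallel repetition for entangled $k$-player games via fast quantum search. arXiv:1501.00033.
\bibitem{sbt} D. Sutter, M. Berta, and M. Tomamichel. Multivariate trace inequalities. \emph{Commun. Math. Phys.} 352, 37--58 (2017).
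\bibitem{mestel} D. Mestel. Beware of Greeks bearing entanglement? Quantum covert channels, information flow and non-local games. arXiv:2202.02069.
\bibitem{mip} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383.
\bibitem{feige} U. Feige. On the success probability of the two provers in one-round proof systems. \emph{Proc. 6th Structure in Complexity Theory Conf.}, 1991.
\bibitem{dw} I. Devetak and A. Winter. Distillation of secret key and entanglement from quantum states. \emph{Proc. R. Soc. A} 461, 207--235 (2005).
\bibitem{renner} R. Renner. \emph{Security of quantum key distribution}. PhD thesis, ETH Z\"urich, 2005.
\bibitem{ito} T. Ito. Polynomial-space approximation of no-signaling provers. \emph{Proc. ICALP}, 2010.
\bibitem{osrb} M. H. Yassaee, M. R. Aref, and A. Gohari. Achievability proof via output statistics of random binning. \emph{IEEE Trans. Inf. Theory} 60, 6760--6786 (2014).
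\end{thebibliography}
\end{document}
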